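# Late-time entanglement of two cold bosons in a 1D harmonic trap at any interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two bosons with a contact interaction in a one-dimensional harmonic trap. Each starts in a superposition of two wave packets located at $\pm L$. Earlier numerical work suggested that their entanglement saturates. We determine the saturated state for large $L$ and every nonzero coupling. Half of the one-particle density matrix stays in a few orbitals, while the other half spreads over of order $L$ orbitals with a profile that does not depend on the coupling. The von Neumann entropy therefore equals $\frac12\ln L$ plus a bounded term, which we identify, although the effective number of orbitals stays bounded. Asymptotically no orbital holds more than a quarter of the weight. These statements hold at most times in every time interval whose length is a sufficiently large power of $L$. No genericity of the spectrum is assumed: we prove that resonances of every order between the exact levels are rare.

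## I. Introduction

The Gross-Pitaevskii (GP) equation describes a Bose gas by a single orbital, so it cannot account for the entanglement that collisions create. Two atoms in a harmonic trap are a natural place to measure this failure, because their spectrum is known exactly [1].

Sowiński, Brewczyk, Gajda and Rzążewski [2] used this solution to evolve a product of two Schrödinger cat states. For a few values of the coupling and of the separation, they found numerically that several orbitals become occupied and that the GP description breaks down. They also observed that the entropy $S$ and the effective number of orbitals $K$ appear to saturate, and that the two behave alike. Collisional entanglement of two trapped atoms had been studied in [3]. Later work treated interaction quenches of the pair [4] and, numerically, the equilibration of the entropy for two colliding pairs [5]. To our knowledge the saturated state has not been determined.

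General theory does not supply it. Basic equilibration bounds assume nondegenerate energy gaps [6], and replacing the time evolution by random phases requires the absence of resonances of all orders [7]. Such conditions are normally assumed rather than proved (see [8] for a discussion). They are especially delicate here, since the levels are almost equidistant. The random-phase problem itself leads to Hankel matrices, whose moments were studied in [9,10]. Weighted Hankel matrices also describe random permutation-symmetric states, for which an exponential spectral tail was seen numerically in [11].

In this paper we obtain the whole late-time spectrum of the one-particle density matrix from the deterministic dynamics, at every $g\ne0$. The main step is a bound on the number of near-resonances of any order. It uses Habegger's extension [12] of the Pila-Wilkie counting theorem [13]. The Pila-Wilkie theorem was applied to additive relations among irrational powers by Harrison [14].

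## II. The two-boson problem

In oscillator units the Hamiltonian is
$$H=H_0+g\,\delta(x_1-x_2),\qquad H_0=\tfrac12\sum_{i=1,2}(-\partial_{x_i}^2+x_i^2),\qquad g\neq0 .$$
As in [2], the initial state is $\Psi(0)=\Phi\otimes\Phi$ with
$$\Phi(x)=\mathcal N\big[e^{-(x-L)^2/2}\pm e^{-(x+L)^2/2}\big].\tag{1}$$
Let $\lambda_1(t)\ge\lambda_2(t)\ge\dots$ be the eigenvalues of the one-particle density matrix $\rho(t)$, and put
$$S=-\sum_i\lambda_i\ln\lambda_i,\qquad K=\Big(\sum_i\lambda_i^2\Big)^{-1}.$$
Constants $c,C>0$ may depend on $g$ and on other fixed parameters, but never on $L$ or $t$.

We denote the oscillator eigenfunctions by $\chi_k=|k\rangle$. We also need the undisplaced state $\Omega(t)=e^{-iHt}|0,0\rangle$, which does not involve $L$. Its occupations are $\sigma_1(t)\ge\sigma_2(t)\ge\dots$, with corresponding measures $S_0(t)$ and $K_0(t)$.

In one dimension the contact term has relative form bound zero, so $\frac12H_0-C\le H\le\frac32H_0+C$. Energy conservation then bounds the mean number of oscillator quanta by $C$ in $\Omega(t)$ and by $CL^2$ in $\Psi(t)$. By the variational principle,
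$$\sum_i i\,\sigma_i\le C,\qquad \sum_i i\,\lambda_i\le CL^2 .\tag{2}$$
In particular $S_0\le C$ and $\sigma_1\ge c$ at all times.

The center of mass $X=(x_1+x_2)/\sqrt2$ separates from the relative coordinate $\xi=(x_1-x_2)/\sqrt2$. The even levels of the relative motion are $E=2z+\frac12$, where [1,5]
$$\frac{\Gamma(\frac12-z)}{\Gamma(-z)}=-\gamma,\qquad\gamma=\frac{g}{2^{3/2}} .$$
By the reflection formula, this says that
$$F(z)=z-\frac1\pi\arctan\big(\gamma R(z)\big),\qquad R(z)=\frac{\Gamma(z+\frac12)}{\Gamma(z+1)},\tag{3}$$
is an integer. Stirling's formula gives $R(z)=z^{-1/2}[1+O(1/z)]$ in the right half-plane, and this estimate may be differentiated. Hence $F$ has an analytic inverse $Z$ on a half-line $[n_0,\infty)$, with
$$Z(x)-x\sim\frac\gamma\pi x^{-1/2},\qquad Z''(x)\sim\frac{3\gamma}{4\pi}x^{-5/2}.\tag{4}$$
We take $n_0$ so large that $Z''$ has no zero and $|Z(x)-x|\le\frac12$ for $x\ge n_0$.

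For integers $n\ge n_0$ the levels are $E_n=2Z(n)+\frac12$, with unnormalized eigenfunctions [1]
$$\varphi_n=\chi_{2n}+\big(Z(n)-n\big)\sum_{m\ne n}\frac{\chi_{2m}(0)}{\chi_{2n}(0)}\,\frac{\chi_{2m}}{Z(n)-m}.$$
Here $\chi_{2m}(0)^2=R(m)/\pi$ is comparable to $(m+1)^{-1/2}$. The terms with $m\ge n/2$ therefore contribute at most $C$ to the squared norm of the sum, and the others at most $C/n$. Thus
$$\|\varphi_n-\chi_{2n}\|\le Cn^{-1/2}.\tag{5}$$

## III. Results

### A. Occupations at late times

We first define the limiting profile. For a permutation $s$ of $\{1,\dots,p\}$, consider the multigraph on these $p$ vertices with the $2p$ edges $\{i,s(i)\}$ and $\{i+1,s(i)\}$, where indices are taken modulo $p$. It is connected. Let $\mathcal T_s$ be its number of spanning trees, and set
$$m_p=\sum_{s}\mathcal T_s^{-1/2}.\tag{6}$$
For $p=2$ both tree numbers are $2$, and for $p=3$ they are $3,3,4,4,4,12$. Therefore
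$$m_1=1,\qquad m_2=\sqrt2,\qquad m_3=\frac32+\frac{5}{2\sqrt3}.$$
In general $1\le\mathcal T_s\le4^p$, so $2^{-p}p!\le m_p\le p!$.

Lemma 6 below shows that there is a unique nonincreasing right-continuous $f\ge0$ on $(0,\infty)$ with $\int f^p\,du=m_p$ for all $p\ge1$. Put
$$\kappa=-\int_0^\infty f\ln f\,du,\qquad \ell=\frac{\sqrt\pi}{2}L,\qquad w_i=\int_{(i-1)/\ell}^{i/\ell}f\,du .$$
Let $\lambda^*_i(t)$ be the decreasing list formed by the numbers $\sigma_i(t)/4$ and $w_i/4$, each taken twice.

**Theorem 1.** *Fix $g\ne0$ and $\eta>0$. There are $\Lambda$, $L_0$ and $C_\eta$ such that the following holds for $L\ge L_0$ and for either sign in (1).*

*(a) In every time interval of length at least $L^\Lambda$, outside a fraction $\eta$ of that interval,*
$$\sum_i|\lambda_i(t)-\lambda_i^*(t)|\le\eta,\tag{7}$$
$$\Big|S(t)-\tfrac12\big[\ln(8\sqrt\pi L)+\kappa+S_0(t)\big]\Big|\le\eta,\tag{8}$$
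$$|K(t)-8K_0(t)|\le\eta,\qquad|\lambda_1(t)-\tfrac14\sigma_1(t)|\le\eta .\tag{9}$$

*(b) In every time interval of length at least $L^4\ln^2L$, outside a fraction $\eta$ of that interval, (9) holds and $|S(t)-\frac12\ln L|\le C_\eta$.*

Some exceptional times are unavoidable, since the pair starts in a product state and its motion is almost periodic. The following subsections contain the proof.

### B. Decomposition of the state

Let $\alpha=L/\sqrt2$, let $D$ be the displacement operator, and put
$$A_\pm(t)=D(\pm\alpha e^{-it})^{\otimes2}\,\Omega(t).$$
These two states describe atoms that travel together. Each has occupations $\sigma_i(t)$.

For atoms that travel in opposite directions we use the Poisson weights $p_k=e^{-\alpha^2}\alpha^{2k}/k!$ on the interval $I=\{|k-L^2/2|\le L\ln L\}$. Its length is $W=2L\ln L$. For $r=0,1$, let $q_a$ be the probability distribution proportional to $p_{2a+r}$ on the integers $a$ with $2a+r\in I$. Stirling's formula gives, uniformly in this range,
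$$q_a=\frac{1+o(1)}{\ell}\,e^{-\pi(a-\bar a)^2/\ell^2},\qquad\bar a=\frac{L^2}4-\frac r2 .\tag{10}$$
Define the unit vectors
$$M_r(t)=\sum_{a,b}\sqrt{q_aq_b}\;e^{-i(E_{a+b+r}+1/2)t}\,|2a+r,2b+r\rangle .\tag{11}$$
Their one-particle density matrices $\tau_r(t)$ have diagonal $q_a$.

**Lemma 1.** *Uniformly in $t$,*
$$\big\|\Psi(t)-\tfrac12\big[A_++A_-\pm(M_0-M_1)\big]\big\|\le CL^{-1/2}.$$

*Proof.* Up to an error $O(e^{-L^2})$, the initial state is
$$\tfrac12\big(|\alpha,\alpha\rangle+|-\alpha,-\alpha\rangle\big)\pm\frac{B}{\sqrt2},\qquad B=\frac{|\alpha,-\alpha\rangle+|-\alpha,\alpha\rangle}{\sqrt2},$$
where $|\pm\alpha\rangle$ are coherent states. A common displacement acts only on the center of mass, so the first term evolves exactly into $\frac12(A_++A_-)$.

In the separated coordinates,
$$B=\chi_0(X)\sum_n\beta_n\chi_{2n}(\xi),\qquad\beta_n^2=2e^{-L^2}\frac{L^{4n}}{(2n)!}.$$
The terms with $n<L^2/4$ have exponentially small total weight. For the others, (5) shows that the relative evolution multiplies $\chi_{2n}$ by $e^{-iE_nt}$ up to an error $C/L$, at all times. The distribution $\beta_n^2$ has width $O(L)$, so $\sum_n\beta_n\le CL^{1/2}$, and the total error is at most $CL^{-1/2}$.

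The $n$th term of $B$ is its component with $2n$ quanta in total. In the basis $|k,l\rangle$, the coefficients of $B$ are $\sqrt2(-1)^l\sqrt{p_kp_l}$ for even $k+l$, and zero otherwise. Each parity class in $I$ has Poisson weight $\frac12$, up to an error smaller than any power of $L$. Restricting to $k,l\in I$ therefore gives $(M_0-M_1)/\sqrt2$. ∎

The four pieces cease to interfere once the $\tau_r$ are strongly mixed.

**Lemma 2.** *Suppose that $\operatorname{Tr}\tau_r^2\le L^{-1/2}$ for $r=0,1$ at some time. Let $\mu_i$ be the decreasing list formed by two copies of $\sigma_i/4$ and by the eigenvalues of $\tau_0/4$ and $\tau_1/4$. Then, at that time,*
$$\sum_i|\lambda_i-\mu_i|\le CL^{-1/16},\qquad |S-S(\mu)|\le CL^{-1/16}\ln L .$$

*Proof.* Let $N=\lceil L^{1/8}\rceil$, and let $P_\pm$ project on the first $N$ oscillator states displaced by $\pm\alpha e^{-it}$. Let $\Theta_\pm$ project on the positive and negative spectrum of the quadrature $(\hat ae^{it}+\hat a^\dagger e^{-it})/\sqrt2$. The displacements shift this quadrature by $\pm L$. Since $\Omega(t)$ has a bounded mean number of quanta, the vectors $\tilde A_\pm=(\Theta_\pm P_\pm)^{\otimes2}A_\pm$ satisfy
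$$\|\tilde A_\pm-A_\pm\|\le C(N^{-1/2}+L^{-1}).$$

The ranges of $\Theta_+P_+$ and $\Theta_-P_-$ are orthogonal. Let $\Pi$ project on their sum, so that its rank is at most $2N$. Put $M=M_0-M_1$ and $\tilde M=(1-\Pi)^{\otimes2}M$. Since $\|\tau_r\|\le L^{-1/4}$,
$$\|\tilde M-M\|^2\le2\operatorname{Tr}\Pi(\tau_0+\tau_1)\le4NL^{-1/4}.$$

The vectors $\tilde A_+$, $\tilde A_-$ and $\tilde M$ are built on mutually orthogonal one-particle subspaces. The Schmidt coefficients of their sum are therefore the union of their own. The same is true of $M_0$ and $M_1$, by parity. By Mirsky's inequality [15], the Euclidean distance between two ordered lists of Schmidt coefficients is at most the distance between the vectors. Together with Lemma 1 this gives $\sum_i(\sqrt{\lambda_i}-\sqrt{\mu_i})^2\le CL^{-1/8}$. The first claim follows by the Cauchy-Schwarz inequality.

For the entropy we use an energy-constrained continuity argument of the type given in [16]. Put $d_i=|\lambda_i-\mu_i|$ and $d=\sum_id_i$. By (2), and because $\tau_r$ has rank $O(W)$, we have $\sum_iid_i\le CL^2$. A distribution on the positive integers with mean $m$ has entropy at most $\ln(em)$. Hence
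$$|S-S(\mu)|\le-\sum_id_i\ln d_i\le d\ln(CL^2/d^2).\qquad∎$$

### C. Resonances between the levels

To find the spectrum of $\tau_r$ we must control coincidences between sums of energies. We call a tuple $(n_1,\dots,n_p;n_1',\dots,n_p')$ *diagonal* if $n'$ is a permutation of $n$. An interval of length $W$ contains of order $W^p$ diagonal tuples. The next theorem shows that all other near-resonances are far fewer.

**Theorem 2.** *Fix $g\ne0$, $p\ge1$ and $\varepsilon>0$. There are $C$ and $\Lambda_0$ with the following property. For every $Y\ge C$ and every interval $J\subset[n_0+1,Y]$ of length $W\ge1$, at most $CY^\varepsilon W^{p-1}$ nondiagonal tuples of integers in $J$ satisfy*
$$\sum_in_i=\sum_in_i',\qquad\Big|\sum_i(E_{n_i}-E_{n_i'})\Big|\le Y^{-\Lambda_0}.\tag{12}$$

The proof uses two published results on o-minimal structures. For the general theory see [17].

**(I)** [18, Theorem A and Example 8.1] There is a polynomially bounded o-minimal structure $\mathbb R_{\mathcal G}$ in which the restricted analytic functions are definable, together with the Stirling remainder
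$$\phi(x)=\ln\Gamma(x)-(x-\tfrac12)\ln x+x-\tfrac12\ln2\pi,\qquad x>1 .$$

**(II)** [12, Theorem 6, specialized to integer points] Let $V\subset\mathbb R^m$ be closed and definable in a polynomially bounded o-minimal structure, and let $\varepsilon>0$. Then there are $C_1\ge1$, $\theta\in(0,1]$ and finitely many definable families of subsets of $V$, which we call *cells*, with these properties:

- Each nonempty cell is a connected open subset of the nonsingular locus of a real algebraic set of the same dimension.
- For each $Y\ge1$ there are at most $C_1Y^\varepsilon$ cells such that the following holds. If $y\in V$ lies at distance less than $C_1^{-1}Y^{-1/\theta}$ from an integer point of $[-Y,Y]^m$, then $y$ lies within $1/Y$ of one of these cells.

The function $Z$ is definable in $\mathbb R_{\mathcal G}$. Indeed,
$$R(z)=(z+1)^{-1/2}\exp\Big[\tfrac12+z\ln\frac{z+\frac12}{z+1}+\phi(z+\tfrac12)-\phi(z+1)\Big].$$
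For large $z$ the second term in the bracket is analytic in $1/z$, and the bracket is bounded. So $R$, $F$ and $Z$ are definable by (I).

Put $e_j=1$ for $j\le h$ and $e_j=-1$ for $h<j\le2h$. We shall apply (II) to the closed definable set
$$V_h=\Big\{y\in[n_0,\infty)^{2h}:\ \sum_je_jy_j=0,\ \ \sum_je_jZ(y_j)=0,\ \ |y_i-y_j|\ge\tfrac12\text{ if }e_i\ne e_j\Big\}.$$
We first bound the dimension of its cells.

**Lemma 3.** *The function $Z$ satisfies no nontrivial homogeneous linear differential equation with algebraic coefficients, on any interval.*

*Proof.* Suppose it did. Its derivatives would span a finite-dimensional space over a finite extension of $\mathbb C(x)$, and hence over $\mathbb C(x)$. We could therefore write $\sum_kP_k(x)Z^{(k)}(x)=0$ with polynomials $P_k$ that are not all zero.

Substitute $x=F(z)$. By (3), $F'$ is meromorphic in the whole plane, and so are the functions
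$$u_k(z)=Z^{(k)}(F(z))=\Big(\frac1{F'}\frac{d}{dz}\Big)^kz .$$
The function $F$ itself is multivalued. We have
$$e^{2\pi iF}=e^{2\pi iz}\,\frac{Q_-}{Q_+},\qquad Q_\pm(z)=\frac1{\Gamma(z+\frac12)}\pm\frac{i\gamma}{\Gamma(z+1)} .$$
The function $Q_-$ is entire of order one, and it decays faster than any exponential along the positive axis. So it is not of the form $e^{a+bz}$, and by Hadamard's theorem it has a zero. At this zero $Q_+\ne0$, because the two reciprocal Gamma functions have no common zero.

Continuation around this point adds a nonzero integer to $F$ and leaves the $u_k$ unchanged. Thus $\sum_kP_k(F+w)u_k=0$ for infinitely many $w$, and hence for all $w$. The coefficient of the highest power of $w$ is a nontrivial equation for $Z$ with constant coefficients.

It follows that $Z(x)-x$ is an exponential polynomial. An exponential polynomial that tends to zero does so exponentially, which contradicts (4). ∎

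**Lemma 4.** *Every cell contained in $V_h$ has dimension at most $h-1$.*

*Proof.* On a small connected piece of a cell of dimension $d\ge1$, the $y_j$ are analytic algebraic functions of $d$ local coordinates. Call two nonconstant functions $y_i$ and $y_j$ equivalent if $dy_i\wedge dy_j\equiv0$.

We claim that no equivalence class has only one element. The argument is Abel's elimination method from web geometry [19]. Suppose that $y_1$ is alone in its class. Differentiating $\sum_je_jZ(y_j)=0$ gives a relation
$$\sum_{j,k}f_{jk}\,Z^{(k)}(y_j)=0\tag{13}$$
with algebraic coefficients. Only nonconstant $y_j$ occur in it, and $y_1$ does occur.

For each other $y_j$ that occurs, choose a vector field $\mathcal D_j$ with algebraic coefficients such that $\mathcal D_jy_j=0$ and $\mathcal D_jy_1\not\equiv0$. Divide (13) by a nonzero coefficient $f_{jk}$ and apply $\mathcal D_j$. This removes the term $(j,k)$ and creates no new term in $y_j$ or in any variable already removed. The highest derivative of $Z$ at $y_1$ increases in order by one and keeps a nonzero coefficient.

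After finitely many steps only $y_1$ remains. Restricting to a generic line on which $y_1$ varies, we obtain an equation that Lemma 3 forbids. This proves the claim.

There are thus at most $h$ classes, and $d$ is at most their number. Suppose $d=h$. Then every class is a pair $\{y_i,y_j\}$, and the differentials belonging to different classes are independent at a generic point. Differentiating the two equations of $V_h$ gives, for each pair,
$$e_i\,dy_i+e_j\,dy_j=0,\qquad e_iZ'(y_i)\,dy_i+e_jZ'(y_j)\,dy_j=0 .$$
Since $Z'$ is strictly monotone, $y_i=y_j$. The first equation then gives $e_i=-e_j$, which the definition of $V_h$ excludes. ∎

We also need a standard covering bound. In a definable family, a set of dimension at most $k$ inside a cube of side $W\ge1$ can be covered by $CW^k$ unit cubes.

For $k=0$ this is uniform finiteness. For $k\ge1$, shift the unit grid so that each of its $O(W)$ hyperplanes cuts the set in dimension at most $k-1$. This is possible because only finitely many parallel hyperplanes can fail to do so. By induction, these slices meet $O(W^k)$ grid cubes. Any other grid cube that meets the set contains a whole connected component of it, and the number of components is bounded in the family.

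*Proof of Theorem 2.* Cancel equal entries of $n$ and $n'$ in pairs. This leaves $h\ge1$ entries on each side, with $n_i\ne n'_j$ for all $i,j$. The cancelled entries can be chosen in $O(W^{p-h})$ ways. It is therefore enough to bound the number of reduced tuples by $CY^\varepsilon W^{h-1}$.

Add the same number $u$, with $|u|\le\frac14$, to $n_1$ and to $n_1'$. This preserves the first relation in (12). The energy difference then changes at the rate $2[Z'(n_1+u)-Z'(n_1'+u)]$. By (4), this rate has a fixed sign and modulus at least $cY^{-5/2}$. So the tuple lies within $CY^{5/2-\Lambda_0}$ of $V_h$.

Choose $\Lambda_0\ge3+1/\theta$ for each of the sets $V_h$ with $h\le p$. By (II), for large $Y$ every reduced tuple lies within a bounded distance of one of $C_1Y^\varepsilon$ cells. By Lemma 4 and the covering bound, each cell accounts for $O(W^{h-1})$ tuples. ∎

### D. Time averages

Fix $r$, write $\tau=\tau_r$, and put $G_p(t)=\ell^{p-1}\operatorname{Tr}\tau(t)^p$. An overbar denotes the average over a time interval of length $T$, so that $|\overline{e^{i\omega t}}|\le2/(T|\omega|)$. The treatment of the diagonal terms below adapts the moment method of [9,10].

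**Lemma 5.** *For each $p$ there is $\Lambda_p$ such that $\overline{(G_p-m_p)^2}\to0$ as $L\to\infty$, uniformly over intervals with $T\ge L^{\Lambda_p}$.*

*Proof.* From (11),
$$G_p=\ell^{p-1}\sum_{a,b}\Big(\prod_{i=1}^pq_{a_i}q_{b_i}\Big)e^{-i\omega t},\qquad\omega=\sum_i(E_{n_i}-E_{n_i'}),\tag{14}$$
where $n_i=a_i+b_i+r$, $n_i'=a_{i+1}+b_i+r$ and $a_{p+1}=a_1$. All $n_i$ and $n_i'$ lie in $I$, and $\sum_in_i=\sum_in_i'$.

The data $(n,n',a_1)$ determine $(a,b)$. By (10), each tuple $(n;n')$ therefore carries a total weight of at most $CL^{-p}\ln L$. We apply Theorem 2 with $Y=L^2$ and $\varepsilon=\frac14$, and split (14) into three parts.

*Terms with $|\omega|>Y^{-\Lambda_0}$.* Their average is at most $2\ell^{p-1}L^{2\Lambda_0}/T$. This tends to zero if $T\ge L^{2\Lambda_0+2p}$.

*Other nondiagonal terms.* They come from $O(L^{1/2}W^{p-1})$ tuples and contribute $O(L^{-1/2}\ln^pL)$.

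*Diagonal terms.* These have $\omega=0$. Only $O(W^{p-1})$ diagonal tuples have a repeated entry in $n$, and their weight is negligible. We may therefore sum separately over the permutations $s$ with $n_i'=n_{s(i)}$. The condition becomes
$$a_{i+1}+b_i=a_{s(i)}+b_{s(i)},\qquad i=1,\dots,p .$$
Regard $b_i$ as a flow from vertex $i$ to $s(i)$, and $a_{i+1}$ as a flow from $i+1$ to $s(i)$. The condition is then conservation of flow on the graph of Sec. III A.

The integer flows on a connected graph form a lattice whose squared covolume is the number of spanning trees [20]. Here the lattice has rank $p+1$ and contains the constant vector. By (10), the sum over it is a Gaussian Riemann sum, and it contributes
$$\ell^{p-1}\,\ell^{-2p}\,\ell^{p+1}\,\mathcal T_s^{-1/2}\,(1+o(1)).$$
Summing over $s$ gives $\overline{G_p}\to m_p$.

Now expand $G_p^2$ in the same way. Its tuples have $2p$ entries on each side and weight at most $CL^{-2p}\ln^2L$. Theorem 2 at order $2p$ disposes of the nondiagonal tuples as before.

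A diagonal tuple whose two halves are not separately diagonal comes from a permutation that mixes the halves. The relation $\sum_in_i=\sum_in_i'$ for the first half is then a nontrivial linear condition on the $2p$ free entries. So there are $O(W^{2p-1})$ such tuples, and they are negligible. What remains is the square of the diagonal part of (14). Hence $\overline{G_p^2}\to m_p^2$. ∎

The moments control both the individual eigenvalues and the entropy. Let $t_1\ge t_2\ge\dots$ be the eigenvalues of $\tau$, extended by zeros, and put $f_\tau(u)=\ell\,t_{\lceil\ell u\rceil}$.

**Lemma 6.** *The profile $f$ exists and is unique. Along any sequence of times and of $L\to\infty$ on which $G_p\to m_p$ for every $p$,*
$$\|f_\tau-f\|_{L^1}\to0,\qquad S(\tau)-\ln\ell\to\kappa .$$
*Moreover, $-\frac12\ln2\le\kappa\le\frac12$.*

*Proof.* Such sequences exist by Lemma 5. The probability measures $\nu_\tau=\sum_it_i\delta_{\ell t_i}$ have moments $\int v^{p-1}d\nu_\tau=G_p$. Since $m_p\le p!$, the limiting moments determine a unique measure $\nu$, and $\nu_\tau\to\nu$ weakly.

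The eigenvalues of $\tau$ majorize its diagonal, so
$$\int v^{-1/2}d\nu_\tau=\ell^{-1/2}\sum_i\sqrt{t_i}\le\ell^{-1/2}\sum_a\sqrt{q_a}\le C .$$
Hence $\nu$ has no atom at zero. Together with the bounded first moment, this bound also makes $\ln v$ uniformly integrable. It follows that
$$S(\tau)-\ln\ell=-\int\ln v\,d\nu_\tau\ \to\ -\int\ln v\,d\nu .$$

Define $f$ by requiring that the set $\{f>v\}$ have length $\int_{(v,\infty)}v'^{-1}d\nu(v')$. Then $\int f^p\,du=m_p$, and the limit above equals $\kappa$. Any other profile with these moments gives the same $\nu$, and so equals $f$.

The function $f_\tau$ is related to $\nu_\tau$ in the same way, so $f_\tau\to f$ almost everywhere. Both functions have integral one, and Scheffé's lemma gives convergence in $L^1$. The bounds on $\kappa$ follow from
$$-\ln\operatorname{Tr}\tau^2\le S(\tau)\le S(q)=\ln\ell+\tfrac12+o(1).\qquad∎\tag{15}$$

### E. Entanglement of the atoms

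*Proof of Theorem 1(a).* Lemma 6 implies, by contradiction, that there are $p_0\ge2$ and $\delta>0$ with the following property. For large $L$, the conditions $|G_p-m_p|\le\delta$ for all $p\le p_0$ force
$$\|f_\tau-f\|_{L^1}\le\eta/2,\qquad|S(\tau)-\ln\ell-\kappa|\le\eta/2 .$$
Take $\Lambda=\max_{p\le p_0}\Lambda_p$. By Lemma 5 and Chebyshev's inequality, these conditions hold for both values of $r$ outside a fraction $\eta$ of the interval. They include $\operatorname{Tr}\tau_r^2\le C/L$, so Lemma 2 applies.

We have $\sum_i|t_i-w_i|\le\|f_\tau-f\|_{L^1}$, and sorting two lists does not increase this distance between them. This gives (7). Next,
$$S(\mu)=\ln4+\tfrac12S_0+\tfrac14\big[S(\tau_0)+S(\tau_1)\big],\tag{16}$$
which gives (8) because $16\ell=8\sqrt\pi L$. Finally,
$$\sum_i\mu_i^2=\tfrac18\sum_i\sigma_i^2+O(1/L),$$
and $\mu_1=\sigma_1/4$ for large $L$. Since $\sigma_1\ge c$, this gives (9). ∎

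*Proof of Theorem 1(b).* Take $p=2$ in (14), and put $u=a_1-a_2$ and $v=b_1-b_2$. The frequency $\omega$ is a mixed second difference of $2Z$ on $I$, so (4) gives $|\omega|\ge c|uv|L^{-5}$. In $\operatorname{Tr}\tau^2$, each pair $(u,v)$ has weight at most $CL^{-2}$, and the terms with $uv=0$ have total weight at most $C/L$. Therefore
$$\overline{\operatorname{Tr}\tau^2}\le\frac CL+\frac{CL^3}{T}\sum_{0<|u|,|v|\le W}\frac1{|uv|}\le\frac CL\qquad\text{for }T\ge L^4\ln^2L .$$
By Markov's inequality, $\operatorname{Tr}\tau_r^2\le C/(\eta L)$ for both $r$ outside a fraction $\eta$ of the interval. Lemma 2 then gives (9) as above. The entropy bound follows from (15), (16) and $S_0\le C$. ∎

We close this section with three consequences.

First, every normalized orbital $\psi$ satisfies $\langle\psi|\rho|\psi\rangle\le\lambda_1\le\frac14+\eta$ at most times. Neither the GP solution nor any other single orbital can describe more than about a quarter of the state, however weak the interaction is.

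Second, the similarity between $K$ and $S$ noticed in [2] does not persist at large separation. The entropy diverges with $L$, while $K$ approaches $8K_0(t)$. For small $g$ the ground state of $H$ differs from $|0,0\rangle$ by $O(|g|)$ in norm, so $K_0=1+O(g^2)$ at all times. The limiting value of $K$ is then $8+O(g^2)$.

Third, the spread-out half differs from a state with independent random phases in all its coefficients. For such a state the sixth permutation in $m_3$, with tree number $12$, would not contribute, and one would find $\frac32+\frac2{\sqrt3}$. The bound $m_p\ge2^{-p}p!$ also shows that $f$ is unbounded, so the rescaled spectrum has no upper edge.

## IV. Summary

We have determined the late-time one-particle spectrum of two trapped bosons prepared in a product of widely separated cat states. Atoms that travel together contribute two copies of the spectrum of the undisplaced problem. Atoms that travel in opposite directions contribute two copies of a profile that does not depend on $g$ and is fixed by (6). At most times,
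$$S=\tfrac12\big[\ln(8\sqrt\pi L)+\kappa+S_0(t)\big]+o(1),\qquad K=8K_0(t)+o(1).$$
This proves the saturation suggested in [2] in the limit of large $L$, for both parities of the cat state and for every attractive or repulsive coupling. It also identifies the oscillations that survive.

The results are asymptotic in $L$ at fixed $g$, and they give no error bars for the values $L\le3$ used in [2]. The exponent $\Lambda$ in Theorem 1(a) is not explicit, although the leading behavior is established on the explicit time scale $L^4\ln^2L$. The constant $\kappa$ is determined by (6), but we have no closed form for it.
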